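# Ruin in the annuity model with risky investments: a short proof by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabanov and Pergamenshchikov considered an annuity insurer with exponentially distributed gains that invests its reserve in a geometric Brownian motion with drift $a$ and volatility $\sigma$. With $\beta=2a/\sigma^2-1$, they proved that the ruin probability satisfies $\Psi(u)\sim Ku^{-\beta}$ for some $K>0$ if $\beta>0$, and $\Psi\equiv1$ if $\beta\le0$. We prove both statements by applying Itô's formula to the functions $(x+b)^{-p}$. For $\beta>0$, the product $(u+b)^\beta\Psi(u)$ is eventually nonincreasing for one explicit shift $b$ and nondecreasing for another, so it has a finite positive limit. For $\beta\le 0$, letting $p\downarrow0$ gives certain ruin. The proof works for all gains with finite mean. As a supplement, we show that for $\beta>0$ the power asymptotic holds if and only if the gains have a finite logarithmic moment.

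## 1. Introduction

### The model and the theorem

Let $W$ be a Wiener process and $N$ a Poisson process with intensity $\alpha>0$ and jump times $T_i$. Let $\xi,\xi_1,\xi_2,\dots$ be identically distributed random variables with values in $(0,\infty)$. All these objects are independent. Fix $a\in\mathbb R$, $\sigma>0$ and $c>0$. The reserve with initial capital $u>0$ is the strong Markov process

$$
X_t=u+\int_0^tX_s\,(a\,ds+\sigma\,dW_s)-ct+\sum_{i=1}^{N_t}\xi_i .
$$

Put

$$
\tau=\inf\{t:X_t\le0\},\qquad \Psi(u)=\mathbf P(\tau<\infty),\qquad \beta=\frac{2a}{\sigma^2}-1 .
$$

The assumption $c>0$ is implicit in the main theorem of [1], since ruin is impossible when $c=0$.

**Theorem 1.** *Suppose that $m:=\alpha\,\mathbf E\xi<\infty$.*

*(i) Let $\beta>0$, and put $k=2c/a$ and $\ell=2m/\sigma^2$. There is a constant $K\in(0,\infty)$ such that*

$$
\frac{K}{(u+k)^\beta}\le\Psi(u)\le\frac{K}{(u-\ell)^\beta}\qquad\text{for all }u>\max(k,\ell). \tag{1}
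$$

*In particular, $\Psi(u)=Ku^{-\beta}(1+O(1/u))$ as $u\to\infty$.*

*(ii) If $\beta\le0$, then $\Psi(u)=1$ for all $u>0$.*

The main theorem of Kabanov and Pergamenshchikov [1, Theorem 1] is the case of exponential $\xi$, with the conclusion $\Psi(u)=Ku^{-\beta}(1+o(1))$ in (i).

### Previous results

I know of three routes to that theorem.

1. **Differential equations.** The original proof [1] establishes that $\Psi\in C^2$, derives an integro-differential equation, reduces it to an ordinary differential equation, and integrates that asymptotically. It also uses Dufresne's identity. Part (ii) is proved separately with an ergodic theorem for random autoregressions, and $\beta=0$ needs a further ladder-epoch argument. Belkina, Konyukhova and Slavko [2] study the model through a singular boundary value problem.

2. **Implicit renewal theory.** Following Paulsen [3, 5], Kabanov and Pergamenshchikov [6] obtain $\Psi(u)\sim Ku^{-\beta}$ under $\mathbf E\xi^\beta<\infty$, in a much more general Lévy setting. They use Goldie's theorem [7] and the Guivarc'h–Le Page criterion for positivity of the constant. Certain ruin again needs its own argument; see also [4].

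3. **Construction and verification.** The simplest earlier proof of the power asymptotic that I know is Promyslov's [8], which assumes $\mathbf E\xi<\infty$. He solves the integro-differential equation near infinity with the Banach fixed point theorem and continues the solution by a Volterra equation. He then controls it at zero with Gronwall's inequality and identifies it with $1-\Psi$ by Itô's formula. Antipov and Kabanov [9] extend this method to certain processes with infinite jump activity. Neither paper proves (ii).

### What is new

The main contribution is the proof in Section 2. Its probabilistic part is an optional stopping argument comparable to the final verification step of [8, 9]. The whole construction preceding that step is replaced by one explicit calculation, formula (4) below. The same calculation proves (ii), with no separate treatment of $\beta=0$.

We never solve the integro-differential equation, and we use no regularity of $\Psi$ beyond its obvious monotonicity. The tools are the strong Markov property, Itô's formula and Lévy's zero–one law. The proof also gives the bounds (1). Unlike [8], it gives neither smoothness of $\Psi$ nor an integral expression for $K$; these are not part of the theorem.

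The method also determines exactly which gain distributions yield the power law.

**Theorem 2.** *Let $\xi$ have an arbitrary distribution on $(0,\infty)$.*

*(i) If $\beta>0$, then $K=\lim_{u\to\infty}u^\beta\Psi(u)$ exists and is finite. Moreover, $K>0$ if and only if $\mathbf E\log(1+\xi)<\infty$.*

*(ii) We have $\Psi\equiv1$ if $\beta<0$ and $\mathbf E\log(1+\xi)<\infty$, or if $\beta=0$ and $\mathbf E\log^2(1+\xi)<\infty$.*

Promyslov [10, Section 5] notes that the bound $\Psi(u)=O(u^{-\beta})$ holds for every gain distribution, and leaves open the question of a matching lower bound when $\mathbf E\xi^\beta=\infty$. Part (i) answers that question. Part (ii) is included because it recovers [1, Theorem 2], which assumes $\mathbf E\xi^\delta<\infty$ for some $\delta>0$. Theorem 2 is proved in Section 3 and is not used for Theorem 1.

Bounding hitting probabilities by sub- and supermartingales is the classical Lyapunov function method. Martingale arguments for ruin with investments appear in [11, 12]. In a different risk model, [13] uses a pair of perturbed test functions to determine the ruin probability up to constant factors. The factorization of passage probabilities for processes without downward jumps is also classical. Our observation is that these two ideas together make the ratio of $\Psi$ to a test function *monotone*, which yields an exact asymptotic.

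## 2. Proof of Theorem 1

The two lemmas in this section hold for every distribution of $\xi$.

**Lemma 1.** *The function $\Psi$ is strictly positive and nonincreasing. Almost surely on $\{\tau=\infty\}$, as $n\to\infty$ through the integers,*

$$
\Psi(X_n)\to0\quad\text{and}\quad X_n\to\infty .
$$

*In particular, if $\inf_{u>0}\Psi(u)>0$, then $\Psi\equiv1$.*

*Proof.* With $\eta_t=(a-\sigma^2/2)t+\sigma W_t$, variation of constants gives

$$
X_t=e^{\eta_t}\Big(u-c\int_0^te^{-\eta_s}\,ds+\sum_{T_i\le t}e^{-\eta_{T_i}}\xi_i\Big).
$$

This is increasing in $u$, so $\Psi$ is nonincreasing.

The bridge $(W_s-sW_1)_{s\le1}$ is independent of $W_1$. For a fixed bridge, $\int_0^1e^{-\eta_s}ds\to\infty$ as $W_1\to-\infty$. Hence the event $\{N_1=0,\ c\int_0^1e^{-\eta_s}ds>u\}$ has positive probability. On this event $X_1<0$, so $\Psi(u)>0$.

Let $(\mathcal F_t)$ be the filtration of the driving processes. By the Markov property, $\mathbf P(\tau<\infty\mid\mathcal F_n)=\Psi(X_n)$ on $\{\tau>n\}$. By Lévy's zero–one law, these conditional probabilities converge almost surely to $\mathbf 1_{\{\tau<\infty\}}$. Thus $\Psi(X_n)\to0$ almost surely on $\{\tau=\infty\}$. Since $\Psi$ is positive and nonincreasing, this forces $X_n\to\infty$. If $\inf\Psi>0$, it forces $\mathbf P(\tau=\infty)=0$. ∎

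The generator of $X$ is

$$
Lf(x)=\tfrac12\sigma^2x^2f''(x)+(ax-c)f'(x)+\alpha\,\mathbf E[f(x+\xi)-f(x)] .
$$

**Lemma 2.** *Let $x_0\ge0$, and let $f$ be a positive $C^2$ function on $(x_0,\infty)$ that tends to $0$ at infinity. If $Lf\le0$ on $(x_0,\infty)$, then $\Psi/f$ is nonincreasing there. If $Lf\ge0$ on $(x_0,\infty)$, then $\Psi/f$ is nondecreasing there.*

*Proof.* Fix $x_0<v<u$, start $X$ at $u$, and let $T=\inf\{t:X_t\le v\}$. Then $T\le\tau$. Since $X$ has no downward jumps, $X_{t\wedge T}\ge v$ for all $t$, and $X_T=v$ on $\{T<\infty\}$. The strong Markov property gives

$$
\Psi(u)=\mathbf P(T<\infty)\,\Psi(v). \tag{2}
$$

The function $f$ is bounded on $[v,\infty)$. By Lemma 1, $f(X_n)\to0$ almost surely on $\{T=\infty\}$. Bounded convergence and (2) yield

$$
\lim_{n\to\infty}\mathbf Ef(X_{n\wedge T})=f(v)\,\mathbf P(T<\infty)=f(v)\frac{\Psi(u)}{\Psi(v)} . \tag{3}
$$

By Itô's formula, $f(X_{t\wedge T})-\int_0^{t\wedge T}Lf(X_s)\,ds$ is a local martingale. If $Lf\le0$, then $f(X_{t\wedge T})$ is a bounded local supermartingale, hence a supermartingale. The limit in (3) is then at most $f(u)$, that is, $\Psi(u)/f(u)\le\Psi(v)/f(v)$. If $Lf\ge0$, then $f(X_{t\wedge T})$ is a bounded submartingale and the inequality is reversed. ∎

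**The calculation.** Let $p>0$, $b\in\mathbb R$, and $f(x)=(x+b)^{-p}$ for $x>\max(0,-b)$. Since $f$ is decreasing and convex,

$$
J(x):=\frac{\alpha\,\mathbf E[f(x)-f(x+\xi)]}{|f'(x)|}\in[0,m].
$$

Put $A=\sigma^2(p+1)/2$, so that $A-a=\sigma^2(p-\beta)/2$. As $f''(x)=(p+1)|f'(x)|/(x+b)$, we get

$$
\frac{Lf(x)}{|f'(x)|}=\frac{Ax^2}{x+b}-ax+c-J(x)
=(A-a)x-\frac{Abx}{x+b}+c-J(x). \tag{4}
$$

We use (4) twice.

First let $p=\beta>0$ and $b=k=2c/a$, so that $A=a>0$. For $x>k$, the right side of (4) is at most $c-2cx/(x+k)\le0$. By Lemma 2,

$$
(u+k)^\beta\,\Psi(u)\ \text{ is nonincreasing on }(k,\infty)\qquad(\beta>0). \tag{5}
$$

Next let $\beta$ be arbitrary, $p>0$, $p\ge\beta$, and $b=-\ell=-2m/\sigma^2$, so that $A\ge a$ and $A\ell\ge m$. For $x>\ell$, the right side of (4) is at least $A\ell x/(x-\ell)-m\ge0$. By Lemma 2,

$$
(u-\ell)^p\,\Psi(u)\ \text{ is nondecreasing on }(\ell,\infty)\qquad(p>0,\ p\ge\beta). \tag{6}
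$$

**Proof of (i).** As $u\to\infty$, the function in (5) decreases to a finite limit $K$. The function in (6) with $p=\beta$ has the same limit, because the ratio of the two functions tends to $1$. It is positive and nondecreasing, so $K>0$. Finally,

$$
(u-\ell)^\beta\Psi(u)\le K\le(u+k)^\beta\Psi(u)\qquad\text{for }u>\max(k,\ell),
$$

which is (1).

**Proof of (ii).** If $\beta\le0$, then (6) holds for every $p>0$. Letting $p\downarrow0$ shows that $\Psi$ is nondecreasing on $(\ell,\infty)$. It is also positive and nonincreasing on $(0,\infty)$, so $\inf\Psi>0$. By Lemma 1, $\Psi\equiv1$. ∎

This completes the proof of Theorem 1, and hence of the main theorem of [1].

## 3. Supplement: proof of Theorem 2

We apply Lemma 2 to powers with a variable exponent. Let $q$ be a nonincreasing $C^1$ function on $(0,\infty)$ with $\inf q>0$, and put

$$
f(x)=\exp\Big(-\int_1^x\frac{q(y)}y\,dy\Big),\qquad
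D(x)=\mathbf E\Big[1-\frac{f(x+\xi)}{f(x)}\Big],\qquad \rho=\frac{2\alpha}{\sigma^2}.
$$

Then $f$ is positive, of class $C^2$, and tends to $0$ at infinity. From $xf'=-qf$ and $x^2f''=(q^2+q-xq')f$ we obtain

$$
\frac2{\sigma^2}\,\frac{Lf}{f}=q(q-\beta)-xq'+\frac{2cq}{\sigma^2x}-\rho D. \tag{7}
$$

Since $q$ is nonincreasing, for $z\ge0$ we have

$$
(1+z/x)^{-q(x)}\le\frac{f(x+z)}{f(x)}\le(1+z/x)^{-\inf q}. \tag{8}
$$

Define

$$
h(x)=\mathbf E\frac{\xi}{x+\xi},\qquad H(x)=\int_x^\infty\frac{h(y)}y\,dy=\mathbf E\log\Big(1+\frac\xi x\Big).
$$

The last equality follows from Tonelli's theorem, and $H$ may be infinite. The function $h$ is $C^1$, with $0<h<1$ and

$$
0\le-xh'(x)=\mathbf E\frac{x\xi}{(x+\xi)^2}\le h(x).
$$

### Proof of (i)

The proof of (5) used only $J\ge0$, so (5) holds for every distribution of $\xi$. Hence $K$ exists and is finite.

Take $q=\beta+\lambda h$, where $\lambda>0$ will be chosen below. Then

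$$
\lim_{x\to\infty}x^\beta f(x)=e^{-\lambda H(1)}, \tag{9}
$$

with the convention $e^{-\infty}=0$. For $r>0$ and $w\in[0,1]$, convexity or concavity in $w$ gives

$$
\min(r,1)\,w\le1-(1-w)^r\le\max(r,1)\,w .
$$

Apply this with $w=\xi/(x+\xi)$, and put $\theta=\min(\beta,1)$. By (8) and $q\ge\beta$,

$$
\theta h\le D\le\max(q,1)\,h\le qh/\theta. \tag{10}
$$

*Suppose that $H(1)=\mathbf E\log(1+\xi)<\infty$.* Choose $\lambda=\rho/\theta$. Then $q(q-\beta)=\rho qh/\theta\ge\rho D$, and the other two terms in (7) are nonnegative. So $Lf\ge0$ on $(0,\infty)$. Lemma 2 gives $\Psi(u)\ge\Psi(1)f(u)$ for $u\ge1$. By (9),

$$
K\ge\Psi(1)e^{-\lambda H(1)}>0 .
$$

*Suppose that $H(1)=\infty$.* Then $\mathbf E\xi=\infty$, so $xh(x)\to\infty$ by monotone convergence. Choose $\lambda\in(0,1]$ with $\lambda(\beta+2)<\rho\theta$. We have $q\le\beta+1$ and $-xq'\le\lambda h$. By (10), the right side of (7) is at most

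$$
h(x)\Big[\lambda(\beta+2)+\frac{2c(\beta+1)}{\sigma^2\,xh(x)}-\rho\theta\Big],
$$

which is negative for all large $x$. Lemma 2 gives $\Psi(u)=O(f(u))$, and (9) gives $K=0$.

### Proof of (ii)

Under either hypothesis, $H$ is finite and continuous and tends to $0$ at infinity, by dominated convergence. From (8) and $1-e^{-s}\le s$ we get $D\le qH$. Hence, by (7), $Lf\ge0$ wherever

$$
-\beta q-xq'\ge\rho qH. \tag{11}
$$

If $\beta<0$, take $q\equiv p$ with $p>0$. Then (11) holds on a half-line $(x_0,\infty)$ that does not depend on $p$.

If $\beta=0$, take

$$
q(x)=p\exp\Big(\rho\int_x^\infty\frac{H(y)}y\,dy\Big),\qquad p>0.
$$

The integral is finite, because

$$
\int_x^\infty\frac{H(y)}y\,dy=\mathbf E\int_0^{\xi/x}\frac{\log(1+s)}s\,ds\le1+\mathbf E\log^2\Big(1+\frac\xi x\Big)<\infty ,
$$

where the bound comes from splitting the inner integral at $s=1$. Now (11) holds with equality on $(x_0,\infty)$, with $x_0=0$.

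In both cases Lemma 2 shows that $\Psi/f$ is nondecreasing on $(x_0,\infty)$ for every $p>0$. As $p\downarrow0$, $f\to1$ pointwise, so $\Psi$ is nondecreasing on $(x_0,\infty)$. As before, $\inf\Psi>0$, and Lemma 1 gives $\Psi\equiv1$. ∎
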